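\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\K{\mathbb K}
\def\Sph{\mathbb S}
\def\Proj{\mathbb P}
\def\Linear{\mathcal L}
\def\Project{\mathcal P}
\def\eps{\varepsilon}
\def\gen#1{\langle#1\rangle}
\def\genp#1{\langle#1\rangle^+}
\def\abs#1{\lvert#1\rvert}
\def\norm#1{\lVert#1\rVert}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Boundaries of nilpotent groups via weighted words]{Linear and projective boundaries of nilpotent groups via weighted words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
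Kr\"on, Lehnert, Seifter and Teufl proved that the linear boundary of a connected nilpotent Lie group or of a finitely generated nilpotent group is a disjoint union of spheres, one for each quotient of the descending central series, and that the projective boundary is the corresponding union of projective spaces. We give a short, self-contained proof which treats Lie groups and discrete groups together. It rests on one inequality for conjugates of weighted words. It needs no Baker-Campbell-Hausdorff expansion, no Mal'tsev completion and no prior knowledge of word metrics on nilpotent groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{section:introduction}

A boundary records the ways of going to infinity in a space, and it depends on which of them are regarded as equal. Eberlein and O'Neill~\cite{EO} identify geodesic rays at bounded distance. In their work on graphs Bonnington, Richter and Watkins~\cite{BRW} allow the distance to grow sublinearly. In 2012 Kr\"on, Lehnert, Seifter and Teufl~\cite{KLST} introduced an angle metric which measures how far two unbounded sets are from being sublinearly close. Applied to the cyclic subsemigroups of a group $G$ it gives the \emph{linear boundary} $\Linear G$, and applied to the cyclic subgroups it gives the \emph{projective boundary} $\Project G$.

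For general groups these spaces can behave unexpectedly, see Kr\"on, Lehnert and Stein~\cite{KLS}. For connected nilpotent Lie groups and finitely generated nilpotent groups the main theorem of \cite{KLST} describes them up to homeomorphism:
\[ \Linear G \cong \biguplus_{i=1}^c \Sph^{\nu(i)-1} \qquad\text{and}\qquad
	\Project G \cong \biguplus_{i=1}^c \Proj^{\nu(i)-1}, \]
where $c$ is the nilpotency class and $\nu(i)$ is the number of factors $\R$ or $\Z$ in the quotient $G_i/G_{i+1}$ of the descending central series.

The proof in \cite{KLST} takes place in the Lie algebra. It quotes Guivarc'h's comparison of the word length with a homogeneous gauge~\cite{Gui}, and then compares an additive and a multiplicative version of the angle metric by estimating the terms of the Baker-Campbell-Hausdorff formula. The discrete case is deduced from the Lie case with the help of the Mal'tsev completion, the theory of uniform subgroups and the Milnor-\v Svarc lemma. The authors also report, without details, a proof of the discrete case along similar lines by commutator calculus. We know of no other published proof. Related Lie-theoretic estimates occur in the comparison of a nilpotent group with its associated graded group, see Goodman~\cite{Goo}, Pansu~\cite{Pan} and Cornulier~\cite{Cor}.

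Our proof works with words in $G$ itself. Given a scale $r\ge1$, let a generator of $G_i$ cost $r^{-i}$, and let $\abs g_r$ be the least cost of a word for $g$. The inclusion $[G_i,G_j]\subseteq G_{i+j}$ gives at once
\[ \abs{g^{-1}fg}_r \le e^{L\abs g_r}\,\abs f_r \]
with a constant $L$ independent of $r$. Since $g^{-n}h^n$ is a product of $n$ conjugates of $g^{-1}h$ by powers of $g$, it follows that
\[ \abs{g^{-n}h^n}_r \le e^{Ln\abs g_r}\; n\abs{g^{-1}h}_r. \]
This line replaces the Baker-Campbell-Hausdorff estimates. The same conjugation inequality also yields, in two short lemmas, all that we need about the word metric. Torsion needs only a small adjustment, so a discrete group never has to be embedded in a Lie group. Apart from the textbook facts recalled in Sections~\ref{section:groups} and~\ref{section:nilpotent}, everything is proved here.

Several ingredients are old. Lemmas~\ref{lemma:collect} and~\ref{lemma:compress} are a form of the classical estimates of Bass~\cite{Bass} and Guivarc'h~\cite{Gui}, and their proofs use the classical devices of collecting letters and of shortening powers of commutators, see also Wolf~\cite{Wolf}. Weighted words in finitely generated nilpotent groups are used by Saloff-Coste and Zheng~\cite{SZ} and by Escayola and Kleptsyn~\cite[Section~4]{EK}. The latter authors also combine a scale-dependent weight with backward induction along the central series. The telescoping product is the usual discrete Gr\"onwall argument, and the map from the boundary to the spheres is that of \cite{KLST}. Our contribution is the observation that the conjugation inequality carries the whole proof, for both classes of groups.

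\vspace{2mm}

The material is arranged in four parts:
\begin{compactitem}
\item Section~\ref{section:groups} recalls the definition of the two boundaries.
\item In Section~\ref{section:nilpotent} we state the theorem (Theorem~\ref{theorem:nilpotent}) and derive it from two estimates for the word metric (Proposition~\ref{proposition:estimates}).
\item Appendix~\ref{appendix:words} introduces weighted words and proves these estimates.
\item Appendix~\ref{appendix:angle} verifies that the angle metric is a complete metric, so that no result of \cite{KLST} has to be assumed.
\end{compactitem}

\section{Boundaries of groups}
\label{section:groups}

Let $G$ be a locally compact Hausdorff group with a compact, symmetric generating set. Let $d$ be the associated left-invariant word metric and put $\abs g=d(1,g)$. By Baire's theorem compact subsets of $G$ are bounded. In particular, any two such metrics are bi-Lipschitz-equivalent.

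For unbounded sets $R,S\subseteq G$ let $s^+(R,S)$ be the infimum of all $\alpha\ge0$ with the following property: there is an $a\ge0$ such that
\begin{equation}\label{equation:cover}
\text{for every $y\in S$ there is an $x\in R$ with $d(x,y)\le\alpha\abs x+a$.}
\end{equation}
Put $s(R,S)=\max\{s^+(R,S),s^+(S,R)\}$ and $t=\sqrt s$, and write $R\sim S$ if $t(R,S)=0$. Then $t\le1$, and $t$ is a complete metric on the set of classes $[R]$ of unbounded sets modulo $\sim$, see Lemma~\ref{lemma:complete}. It is called the \emph{angle metric}.

\begin{definition}[\cite{KLST}]
The \emph{linear boundary} $\Linear G$ is the closure, or equivalently the completion, of the set of classes of the unbounded semigroups $\genp g=\{g^n : n\ge0\}$. The \emph{projective boundary} $\Project G$ is obtained in the same way from the unbounded groups $\gen g$.
\end{definition}

Three observations are immediate from \eqref{equation:cover}.
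\begin{compactitem}
\item Another choice of word metric changes $s$ by at most a bounded factor, so it does not affect the topology of the boundaries.
\item For $k\ge1$ we have $\genp{g^k}\sim\genp g$ and $\gen{g^k}\sim\gen g$, since these sets are at finite Hausdorff distance.
\item If $T$ is a compact normal subgroup and $G/T$ carries the image of the generating set, then $G$ and $G/T$ have isometric boundaries. Indeed, the projection changes distances by at most the diameter of $T$, so it preserves unboundedness and $s$.
\end{compactitem}

\section{Boundaries of nilpotent groups}
\label{section:nilpotent}

Let $G=G_1\supseteq G_2\supseteq\dotsb$ be the descending central series of $G$. For a Lie group we take the closures of its terms, so that the quotients are Lie groups. If $G$ is a connected Lie group, then $G_i/G_{i+1}$ is the product of $\R^{\nu(i)}$ and a torus. If $G$ is finitely generated, then $G_i/G_{i+1}$ is the product of $\Z^{\nu(i)}$ and a finite group. This defines $\nu(i)$. We write $\Sph^k$ for the sphere and $\Proj^k$ for the real projective space of dimension $k$; both are empty for $k=-1$.

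\begin{theorem}[{\cite[Theorem~6.1]{KLST}}]\label{theorem:nilpotent}
Let $G$ be a connected Lie group or a finitely generated group, and suppose that $G$ is nilpotent of class $c$. Then there are homeomorphisms
\[ \Linear G \cong \Sph^{\nu(1)-1}\uplus\dotsb\uplus\Sph^{\nu(c)-1}
	\qquad\text{and}\qquad
	\Project G \cong \Proj^{\nu(1)-1}\uplus\dotsb\uplus\Proj^{\nu(c)-1}. \]
\end{theorem}

We write $[x,y]=x^{-1}y^{-1}xy$ and use the following textbook facts, see \cite[Chapter~5]{Rob} and \cite{CG,Hoch}.
\begin{compactitem}
\item In any abstract group $[G_i,G_j]\subseteq G_{i+j}$. The $i$-fold commutator $[y_1,\dotsc,y_i]$, taken modulo $G_{i+1}$, is a homomorphism in each variable, and its values generate $G_i/G_{i+1}$.
\item In a simply connected nilpotent Lie group the terms of the abstract descending central series are closed, and the quotients are vector groups.
\item A connected nilpotent Lie group $G$ has a central torus $T$ such that $G/T$ is simply connected.
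\end{compactitem}

The projection $G\to G/T$ is a closed map. Hence it sends $G_i$ onto $(G/T)_i$, and the induced epimorphisms between the quotients of the two series have compact kernels. So passing to $G/T$ changes neither the numbers $\nu(i)$ nor the boundaries. From now on we assume that $G$ is either simply connected (the \emph{Lie case}) or finitely generated (the \emph{discrete case}), and that $G_{c+1}=\{1\}$.

Dividing $G_i/G_{i+1}$ by its finite torsion subgroup gives a homomorphism
\[ \pi_i\colon G_i\to\R^{\nu(i)} \]
with image $\R^{\nu(i)}$ or $\Z^{\nu(i)}$, whose kernel contains $G_{i+1}$ with finite index. Let $\norm{\cdot}$ be the Euclidean norm. The next proposition is proved in Appendix~\ref{appendix:words}.

\begin{proposition}\label{proposition:estimates}
There is a constant $C\ge1$ such that the following holds for $1\le i\le c$ and all $g,h\in G_i$.
\begin{compactenum}[\normalfont(a)]
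\item $\norm{\pi_i(g)}^{1/i}\le C\abs g$.
\item If $0<\eps\le1$ and $\max\{1,\norm{\pi_i(g)-\pi_i(h)}\}\le\eps\norm{\pi_i(g)}$, then
\[ d(g^n,h^n)\le C\eps^{1/c}\,\norm{\pi_i(g^n)}^{1/i} \]
for all but finitely many $n\in\Z$.
\end{compactenum}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{theorem:nilpotent}]
Let $E_i=\{g\in G_i : \norm{\pi_i(g)}\ge1\}$, and let $u(g)=\pi_i(g)/\norm{\pi_i(g)}$ for $g\in E_i$. We treat both boundaries at once by setting
\begin{align*}
R_g&=\genp g, & \delta(g,h)&=\norm{u(g)-u(h)} && \text{for $\Linear G$},\\
R_g&=\gen g, & \delta(g,h)&=\min\nolimits_\pm\norm{u(g)\pm u(h)} && \text{for $\Project G$},
\end{align*}
where $\delta$ is defined for $g,h$ in the same set $E_i$. By (a), $R_g$ is unbounded for $g\in E_i$. Conversely, every element of $\ker\pi_i$ has a positive power in $G_{i+1}$, so every element of infinite order has a positive power in some $E_i$. Thus the boundary is the completion of the set of classes $[R_g]$ with $g\in E_1\cup\dotsb\cup E_c$. We claim that
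\begin{alignat}{2}
C^{-2}&\le s(R_g,R_h) &\qquad& \text{for $g\in E_i$, $h\in E_j$, $i<j$,} \label{equation:apart}\\
C^{-2}\bigl(\tfrac12\delta(g,h)\bigr)^{1/i}&\le s(R_g,R_h)\le C^2\delta(g,h)^{1/c} && \text{for $g,h\in E_i$.} \label{equation:holder}
\end{alignat}

\emph{Lower bounds.} Let $g\in E_i$ and $h\in E_j$ with $i\le j$. Let $\beta$ be the distance from $u(g)$ to $[0,\infty)\,\pi_i(h)$ in the linear case, and to $\R\,\pi_i(h)$ in the projective case. Part (b), applied to the pair $g,1$ with $\eps=1$, gives $\abs x\le C\norm{\pi_i(x)}^{1/i}$ for all but finitely many $x\in R_g$. For these $x$ and all $y\in R_h$ part (a) yields
\[ C\,d(x,y)\ge\norm{\pi_i(x)-\pi_i(y)}^{1/i}\ge\bigl(\beta\norm{\pi_i(x)}\bigr)^{1/i}\ge C^{-1}\beta^{1/i}\abs x. \]
As $R_h$ is unbounded, condition \eqref{equation:cover} requires points $x\in R_g$ with $\abs x$ arbitrarily large. Hence $s^+(R_g,R_h)\ge C^{-2}\beta^{1/i}$. If $i<j$, then $\pi_i(h)=0$ and $\beta=1$. If $i=j$, then $\beta\ge\frac12\delta(g,h)$, because unit vectors $u,v$ satisfy $\norm{u-v}\le\norm{u-\lambda v}+\abs{\lambda-1}\le2\norm{u-\lambda v}$ for all $\lambda\ge0$.

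\emph{Upper bound.} Let $g,h\in E_i$. Since $s\le1$, it suffices to show $s(R_g,R_h)\le C^2\eps^{1/c}$ whenever $\delta(g,h)<\eps\le1$. We may assume $\norm{u(g)-u(h)}<\eps$, after inverting $h$ in the projective case if necessary. For $k\ge1$ let $l$ be the least integer with $l\norm{\pi_i(h)}\ge k\norm{\pi_i(g)}$. Then
\[ \frac{\norm{\pi_i(g^k)-\pi_i(h^l)}}{\norm{\pi_i(g^k)}}\to\norm{u(g)-u(h)} \qquad\text{as $k\to\infty$.} \]
Replacing $g,h$ by $g^k,h^l$ with $k$ large, we may therefore assume that the hypothesis of (b) holds and that $\norm{\pi_i(g)}\le\norm{\pi_i(h)}$. Now (b) and (a) give
\[ d(g^n,h^n)\le C^2\eps^{1/c}\min\{\abs{g^n},\abs{h^n}\} \]
for all but finitely many $n\in\Z$. Hence $s(R_g,R_h)\le C^2\eps^{1/c}$, and the claim is proved.

By \eqref{equation:holder} the map $[R_g]\mapsto u(g)$, respectively $[R_g]\mapsto\pm u(g)$, is well-defined and injective on $\{[R_g] : g\in E_i\}$, and it is uniformly continuous in both directions. Its image is dense in $\Sph^{\nu(i)-1}$, respectively $\Proj^{\nu(i)-1}$, since $\pi_i(G_i)\supseteq\Z^{\nu(i)}$. So it extends to a homeomorphism from the completion onto this compact space. By \eqref{equation:apart} these $c$ completions have positive distance from each other, and the boundary is their disjoint union.
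\end{proof}

\appendix

\section{Weighted words}
\label{appendix:words}

We keep the setting of Proposition~\ref{proposition:estimates}. Put $\K=\R$ in the Lie case and $\K=\Z$ in the discrete case. For $1\le i\le c$ we choose finitely many homomorphisms $\K\to G_i$, which are said to have \emph{weight}~$i$:
\begin{compactitem}
\item in the Lie case, $\nu(i)$ one-parameter subgroups which $\pi_i$ maps onto the coordinate axes;
\item in the discrete case, the maps $a\mapsto x^a$, where $x$ runs through a finite set generating $G_i$ modulo $G_{i+1}$.
\end{compactitem}
List them all as $\varphi_1,\dotsc,\varphi_m$ in order of non-decreasing weight. A \emph{letter of type $j$} is a symbol $\varphi_j(a)$ with $a\in\K\cap[-1,1]$, and its weight is that of $\varphi_j$. A word in these letters represents an element of $G$ in the obvious way. By the structure of the commutative groups $G_i/G_{i+1}$ there is a constant $A>0$ with the following property:
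\begin{equation}\label{equation:abelian}
\begin{gathered}
\text{modulo $G_{i+1}$, every $f\in G_i$ is a product of}\\
\text{at most $A(1+\norm{\pi_i(f)})$ letters of weight $i$.}
\end{gathered}
\end{equation}
In particular, the letters of weight at least $i$ form a compact, symmetric generating set of $G_i$. The choice of word metric affects only the constant in Proposition~\ref{proposition:estimates}, so we let $d$ be the word metric given by all letters.

For real $r\ge1$ a letter of weight $i$ has \emph{cost} $r^{-i}$. Let $\cost_r(w)$ be the total cost of the letters in a word $w$, and let $\abs g_r$ be the least cost of a word representing $g$. Clearly $\abs{gh}_r\le\abs g_r+\abs h_r$. Since all weights lie between $1$ and $c$, we also have
\begin{equation}\label{equation:scale}
\abs g_r\le\abs g/r \qquad\text{and}\qquad \abs g_\rho\le(r/\rho)^c\,\abs g_r \quad\text{for $1\le\rho\le r$.}
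\end{equation}

\begin{lemma}\label{lemma:conjugate}
There is a constant $L$ such that, for all $r\ge1$ and all words $v,w$, the element $v^{-1}wv$ is represented by a word $w'$ with
\[ \cost_r(w')\le e^{L\cost_r(v)}\cost_r(w). \]
If $w$ contains only types greater than $j$, then so does $w'$.
\end{lemma}

\begin{proof}
Let $x,y$ be letters of weights $i,k$. The commutators $[y,x]$ lie in a compact subset of $G_{i+k}$. So each is a product of at most $L$ letters of weight at least $i+k$, for a suitable constant $L$. Thus $x^{-1}yx=y[y,x]$ can be written at cost at most
\[ r^{-k}+Lr^{-i-k}\le e^{L\cost_r(x)}\cost_r(y), \]
and the new letters have greater type than $y$. Apply this to every letter $y$ of $w$, and repeat for the successive letters $x$ of $v$.
\end{proof}

In the proofs of the next two lemmas the constants implied by $O(\cdot)$ may depend on $M$, but not on $g$ or $r$.

\begin{lemma}\label{lemma:collect}
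For every $M$ there is an $M'$ such that $\norm{\pi_i(g)}\le M'r^i$ whenever $r\ge1$, $g\in G_i$ and $\abs g_r\le M$.
\end{lemma}

\begin{proof}
Take a word for $g$ of cost $O(1)$. We remove the types of weight less than $i$ one after the other, keeping the cost $O(1)$. Suppose that the types less than $j$ have been removed and that $\varphi_j$ has weight $k<i$. Move the $O(r^k)$ letters of type $j$ to the left end. This conjugates each of the other letters by the word formed by the letters of type $j$ to its right. By Lemma~\ref{lemma:conjugate} we obtain
\[ g=\varphi_j(a)\,w, \qquad a=O(r^k), \qquad \cost_r(w)=O(1), \]
where $w$ contains only types greater than $j$. The subgroup $H\subseteq G_k$ generated by the letters of these types contains $w$ and $G_i$, hence also $\varphi_j(a)$. In the Lie case this forces $a=0$, as we see by applying $\pi_k$. In the discrete case $\varphi_j^{-1}(H)=q\Z$ for some $q$. Using a fixed word for $\varphi_j(q)$, we write $\varphi_j(a)$ with $O(r^k)$ letters of types greater than $j$, each of cost at most $r^{-k}$. In both cases type $j$ has been removed and the cost is $O(1)$.

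After at most $m$ steps all letters have weight at least $i$. Only $O(r^i)$ of them have weight $i$, and $\pi_i$ vanishes on the others.
\end{proof}

\begin{lemma}\label{lemma:compress}
For every $M$ there is an $M'$ such that $\abs g\le M'r$ whenever $r\ge1$, $g\in G$ and $\abs g_r\le M$.
\end{lemma}

\begin{proof}
We prove this for $g\in G_i$ and all $M$ by backward induction on $i$, the case $i=c+1$ being trivial. Fix $i$-fold commutators $z_1,\dotsc,z_{\nu(i)}$ which $\pi_i$ maps to a basis of $\R^{\nu(i)}$, and round the coordinates of $\pi_i(g)$ in this basis to integers $n_k$. By Lemma~\ref{lemma:collect} and \eqref{equation:abelian},
\[ g\equiv z_1^{n_1}\dotsm z_{\nu(i)}^{n_{\nu(i)}}\,f \pmod{G_{i+1}}, \qquad n_k=O(r^i), \qquad \abs f=O(1). \]
In a suitable base of size $O(r)$ the integer $n_k$ has at most $i$ digits. So it is a sum of $i$ products $a_1\dotsm a_i$ of integers of size $O(r)$. If $z_k=[y_1,\dotsc,y_i]$, then
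\[ z_k^{a_1\dotsm a_i}\equiv[y_1^{a_1},\dotsc,y_i^{a_i}] \pmod{G_{i+1}}, \]
and the right-hand side has word length $O(r)$. Hence there is an $h$ with $\abs h=O(r)$ and $h^{-1}g\in G_{i+1}$. By \eqref{equation:scale} we have $\abs{h^{-1}g}_r\le\abs h/r+M=O(1)$. The induction hypothesis gives $\abs{h^{-1}g}=O(r)$, and therefore $\abs g=O(r)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:estimates}]
\emph{Part} (a). If $g\ne1$, put $r=\abs g$. Then $\abs g_r\le1$ by \eqref{equation:scale}, and Lemma~\ref{lemma:collect} applies with $M=1$.

\emph{Part} (b). The pair $g^{-1},h^{-1}$ satisfies the same hypothesis as $g,h$, so it suffices to consider large positive $n$. Put
\[ p=\norm{\pi_i(g)}\ge1 \qquad\text{and}\qquad r=(np)^{1/i}=\norm{\pi_i(g^n)}^{1/i}. \]
A letter of weight $i$ now costs $1/(np)$, and a letter of greater weight costs $o(1/n)$. So \eqref{equation:abelian} gives
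\[ \limsup_{n\to\infty}\,n\abs f_r\le A\,\frac{1+\norm{\pi_i(f)}}p \]
for every fixed $f\in G_i$. We apply this to $g$ and to $f=g^{-1}h$. By the hypothesis of (b),
\[ n\abs g_r\le3A \qquad\text{and}\qquad n\abs f_r\le3A\eps \]
for large $n$. In the identity
\[ g^{-n}h^n=\bigl(g^{-(n-1)}fg^{n-1}\bigr)\dotsm\bigl(g^{-1}fg\bigr)\,f \]
each conjugating element $g^k$ satisfies $\abs{g^k}_r\le3A$. Hence Lemma~\ref{lemma:conjugate} yields
\[ \abs{g^{-n}h^n}_r\le e^{3AL}\,n\abs f_r\le M\eps, \qquad\text{where } M=3Ae^{3AL}. \]
Finally, let $\rho=\eps^{1/c}r$, which is at least $1$ for large $n$. Then $\abs{g^{-n}h^n}_\rho\le M$ by \eqref{equation:scale}, and Lemma~\ref{lemma:compress} gives $d(g^n,h^n)\le M'\eps^{1/c}r$. The constants $M$ and $M'$ do not depend on $g$, $h$ or $\eps$.
\end{proof}

\section{The angle metric}
\label{appendix:angle}

The following lemma underlies the definition of the boundaries and does not involve nilpotency. It is contained in Proposition~2.6 and Theorem~2.9 of \cite{KLST}, and the proof is a condensed form of the arguments given there.

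\begin{lemma}\label{lemma:complete}
In the setting of Section~\ref{section:groups}, $t$ is a complete pseudometric on the unbounded subsets of $G$, and $t\le1$.
\end{lemma}

\begin{proof}
Let $\alpha>1$ and $y\in S$. Then $d(x,y)\le\abs x+\abs y\le\alpha\abs x$ for every $x\in R$ with $\abs x$ large enough, so $s\le1$. Next, $d(x,y)\le\alpha\abs x+a$ and $d(y,z)\le\beta\abs y+b$ imply
\[ d(x,z)\le(\alpha+\beta+\alpha\beta)\abs x+a+\beta a+b. \]
Since $\alpha+\beta+\alpha\beta\le(\sqrt\alpha+\sqrt\beta)^2$ for $0\le\alpha,\beta\le2$, the triangle inequality for $t$ follows.

Let $(R_k)_{k\ge1}$ be a Cauchy sequence. Passing to a subsequence, we assume $s(R_j,R_k)<2^{-j}$ for $j\le k$. As this inequality is strict, the additive constant in \eqref{equation:cover} can be absorbed when $\abs y$ is large. So there are increasing radii $r_k\to\infty$ such that, for $j\le k$, every point $y$ with $\abs y\ge r_k$ in one of the sets $R_j,R_k$ has a \emph{partner} $x$ in the other set with $d(x,y)\le2^{-j}\abs x$. Note that $\frac12\abs y\le\abs x\le2\abs y$. Put
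\[ R=\bigcup_{k\ge1}\{x\in R_k : r_k\le\abs x\le4r_{k+1}\} \]
and fix $j$. A point $y\in R$ with $\abs y>4r_j$ comes from an index $k\ge j$, so it has a partner in $R_j$. A point $y\in R_j$ with $\abs y\ge2r_j$ satisfies $2r_k\le\abs y\le2r_{k+1}$ for some $k\ge j$, and its partner in $R_k$ lies in $R$. Hence $R$ is unbounded and $s(R_j,R)\le2^{-j}$ for all $j$.
\end{proof}

\end{document}
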